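# A dynamic Hahn–Banach theorem and exact criteria for price systems between bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Hahn–Banach theorem for time-consistent families of convex operators that needs no topological hypothesis. It shows that the sandwich condition of Bion-Nadal and Di Nunno is, by itself, necessary and sufficient for a time-consistent extension of a linear or convex price system between weakly time-consistent bounds. Under one regularity assumption we characterise when an equivalent pricing measure exists and compute the range of its prices. We apply this to obtain a fundamental theorem of no-good-deal pricing in a general filtration.

## 1. Known results and what is new

Let $x_{st}:L_t\to L_s$ be prices of marketed claims, with $x_{rs}x_{st}=x_{rt}$. Let $m_{st},M_{st}$ be bounds, defined on nonnegative claims, that are *weakly time-consistent*:
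$$M_{rs}M_{st}\le M_{rt},\qquad m_{rs}m_{st}\ge m_{rt}.\tag{1}$$
The *sandwich condition* is
$$m_{st}(Z)+x_{st}(X)\le M_{st}(Y)\quad\text{whenever } X\in L_t,\ Y,Z\ge0,\ Z+X\le Y.\tag{2}$$

Building on [1, 9], Bion-Nadal and Di Nunno [3, Theorem 4.1] proved that linear prices on subspaces of $L^\infty$ satisfying (1) and (2) are given by an equivalent measure within the bounds. They also assume:

1. The time set is $[0,T]$, the filtration is right-continuous, and the σ-algebras are countably generated.
2. The prices are right-continuous in time, and the bounds satisfy one-sided continuity conditions in both time variables.
3. $M_{st}$ is sublinear, $m_{st}$ is superlinear, and both are $\mathcal F_s$-homogeneous.
4. Every $M_{st}$ is *regular*: $Y_n\downarrow0$ implies $M_{st}Y_n\to0$.
5. $m_{0T}$ is strictly positive.

The strongest later result I know is [4]. It gives time-consistent sandwich extensions of convex prices on $L^p$, $1\le p\le\infty$. It keeps countable generation, sublinear and superlinear local bounds, regularity for $p=\infty$, and continuity assumptions in continuous time. It also requires the Fatou property and closed domains that are stable under multiplication by indicators. Recent duality results for time consistency on $L^\infty$ likewise assume order continuity [10].

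The new results are as follows.

* **Theorem A** is a dynamic Hahn–Banach theorem on arbitrary Dedekind complete vector lattices and an arbitrary totally ordered time set.
* **Theorem B** solves the extension problem with **none of assumptions 1–5**, no Fatou property, and arbitrary domains containing $0$. The criterion is necessary and sufficient, and the greatest extension is identified.
* **Theorem C** strengthens [3, Theorem 4.1] itself. Assumptions 1 and 2 are removed. Of assumption 3 only locality of $M$ remains, and assumption 4 is needed only for $M_{0T}$. Assumption 5 is replaced by a necessary and sufficient condition, and a duality formula is added.
* **Theorem D** shows that Sharpe ratio bounds on all intervals are equivalent to the existence of a pricing kernel with bounded instantaneous market price of risk. Assumption 5 fails for such bounds on every infinite probability space.

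Section 6 shows that (1), the remaining regularity assumption and the new positivity condition cannot be omitted.

## 2. The dynamic Hahn–Banach theorem

Let $\mathbb T$ be a totally ordered set and let $E_t$, $t\in\mathbb T$, be Dedekind complete vector lattices, for example $L^p(\mathcal F_t)$ with $0\le p\le\infty$.

A *price map* is an increasing convex map $W:E_t\to E_s$ with $W(0)=0$. It satisfies $-W(-\xi)\le W(\xi)$, and $W(\varepsilon\xi)/\varepsilon$ is nondecreasing in $\varepsilon>0$. Compositions of price maps are price maps.

A *system* is a family $(W_{st})_{s<t}$ of price maps $W_{st}:E_t\to E_s$. We put $W_{tt}=\mathrm{id}$ and order systems pointwise. A system is *consistent* if $W_{rs}W_{st}=W_{rt}$ for all $r<s<t$, and *subconsistent* if $W_{rs}W_{st}\le W_{rt}$.

For a system $U$, call $(\xi_u)_{u\le t}$ a *$U$-submartingale* if $\xi_u\in E_u$ and $\xi_u\le U_{uv}\xi_v$ for all $u<v\le t$.

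**Theorem A.** *Let $U$ be a subconsistent system.*

*(a) There is a greatest consistent system below $U$, namely*
$$\widehat U_{st}\xi=\sup\{\xi_s:\ (\xi_u)_{u\le t}\text{ is a $U$-submartingale with }\xi_t\le\xi\}.\tag{3}$$

*(b) There is a consistent system of linear maps $V\le U$.*

*(c) Fix $t$ and $\xi\in E_t$, and put $\xi_u=\widehat U_{ut}\xi$. There is a consistent linear system $V$ with*
$$\xi_u+V_{uv}\eta\le\widehat U_{uv}(\xi_v+\eta)\qquad(u<v\le t,\ \eta\in E_v).\tag{4}$$
*If $U$ is sublinear, one can take $V\le U$, with $V_{ut}\xi=\widehat U_{ut}\xi$ for all $u<t$ simultaneously.*

For two dates this is the Hahn–Banach–Kantorovich theorem for increasing maps. The proof combines Perron's method with the classical idea that minimal sublinear maps are linear. Krylov's Markov selection theorem is similar in spirit, but rests on compactness.

**Proof.** We use three operations on systems.

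*Infima.* The pointwise infimum $\overline W$ of a nonempty chain of subconsistent systems is a subconsistent system. Fix a member $W^0$. Any member $W$ satisfies $W\xi\ge -W^0(-\xi)$, whether $W\le W^0$ or $W\ge W^0$. So $\overline W$ exists, is increasing, and vanishes at $0$. For members $W^1,W^2$ and $0<\lambda<1$, convexity of the smaller one gives
$$\overline W(\lambda\xi+(1-\lambda)\eta)\le\lambda W^1\xi+(1-\lambda)W^2\eta .$$
Taking the two infima shows that $\overline W$ is convex. Finally, $\overline W_{rs}\overline W_{st}\le W_{rs}W_{st}\le W_{rt}$ for every member $W$.

*Cutting.* For subconsistent $W$ and $a\in\mathbb T$, put $W^{[a]}_{st}=W_{sa}W_{at}$ if $s<a<t$, and $W^{[a]}_{st}=W_{st}$ otherwise. Then $W^{[a]}\le W$, and $W^{[a]}$ is subconsistent. Indeed, for $r<s<t$ nothing changes unless $r<a<t$. In that case $W^{[a]}_{rs}W^{[a]}_{st}$ is one of
$$W_{ra}W_{as}W_{st},\qquad W_{ra}W_{at},\qquad W_{rs}W_{sa}W_{at},$$
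and each is at most $W_{ra}W_{at}=W^{[a]}_{rt}$. A system that is unchanged by all cuts is consistent.

*Splicing.* Consistent systems $A$ on $\{u\le a\}$ and $B$ on $\{u\ge a\}$ combine into a consistent system on $\mathbb T$, by using $A_{sa}B_{at}$ for $s<a<t$. If both lie below a subconsistent $W$, so does their splice.

(a) The family $-U_{ut}(-\xi)$ is a $U$-submartingale, because
$$U_{uv}(-U_{vt}(-\xi))\ge-U_{uv}U_{vt}(-\xi)\ge-U_{ut}(-\xi).$$
So the set in (3) is nonempty, and it is bounded above by $U_{st}\xi$. Thus $\widehat U_{st}$ is well defined, increasing, and below $U_{st}$. Since $U$ is increasing, the supremum $(\widehat U_{ut}\xi)_{u\le t}$ is itself a $U$-submartingale. Restricting it to $u\le s$ gives $\widehat U_{rt}\le\widehat U_{rs}\widehat U_{st}$.

Conversely, put $\eta_u=\widehat U_{us}\widehat U_{st}\xi$ for $u\le s$ and $\eta_u=\widehat U_{ut}\xi$ for $s\le u\le t$. For $u<s<v$,
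$$\eta_u\le U_{us}\eta_s\le U_{us}U_{sv}\eta_v\le U_{uv}\eta_v .$$
So $\eta$ is a $U$-submartingale, and therefore $\widehat U_{rs}\widehat U_{st}=\widehat U_{rt}$.

If $W\le U$ is consistent, then $(W_{ut}\xi)_u$ is a $U$-submartingale, so $W\le\widehat U$.

It remains to prove that $\widehat U$ consists of price maps. The subconsistent systems $W$ with $\widehat U\le W\le U$ form a nonempty class that is stable under infima of chains. It is also stable under cuts, since $W_{sa}W_{at}\ge\widehat U_{sa}\widehat U_{at}=\widehat U_{st}$. By Zorn's lemma it has a minimal element. That element is consistent, so it equals $\widehat U$.

(b) By Zorn's lemma, choose a minimal subconsistent system $W\le U$. Cutting shows that $W$ is consistent. For $0<\varepsilon<1$, the system $W(\varepsilon\,\cdot)/\varepsilon$ is consistent and below $W$, hence equal to $W$. So $W$ is sublinear.

Fix $t$ and $\zeta\in E_t$, and put $\zeta_u=W_{ut}\zeta$. On $\{u\le t\}$ define
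$$A_{uv}\eta=W_{uv}(\zeta_v+\eta)-\zeta_u .$$
This is a consistent system, and $A\le W$ by subadditivity. Splice it with $W$ at $t$. Minimality gives $A=W$ on $\{u\le t\}$, and in particular $W_{st}(\zeta+\eta)=W_{st}\zeta+W_{st}\eta$. As $t$ and $\zeta$ were arbitrary, $W$ is linear.

(c) On $\{u\le t\}$, apply (b) to the consistent system $\eta\mapsto\widehat U_{uv}(\xi_v+\eta)-\xi_u$. Splice the result at $t$ with a consistent linear system below $U$. This gives (4).

If $U$ is sublinear, then so is $\widehat U$, by (3) and convexity. Then (4) gives $V\le\widehat U$ up to time $t$, so $V\le U$ everywhere. Taking $v=t$ and $\eta=-\xi$ in (4) gives $V_{ut}\xi\ge\xi_u$, hence equality. ∎

## 3. The extension theorem

The data are:

* arbitrary sets $L_t\subseteq E_t$ containing $0$;
* maps $x_{st}:L_t\to L_s$ with $x_{st}(0)=0$ and $x_{rs}x_{st}=x_{rt}$;
* arbitrary maps $m_{st},M_{st}:E_t^+\to E_s^+$ satisfying (1).

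We say that *$x$ is linear* if the $L_t$ are subspaces and the $x_{st}$ are linear. The data are *standard* if the $L_t$ are subspaces, $x$ is convex, $M$ is sublinear and $m$ is superlinear.

A price map $W:E_t\to E_s$ is *admissible* if
$$W=x_{st}\text{ on }L_t,\qquad m_{st}Y\le-W(-Y)\le WY\le M_{st}Y\quad(Y\ge0).$$
A consistent linear system $V$ is *compatible* if $V_{st}\le x_{st}$ on $L_t$ and $m_{st}\le V_{st}\le M_{st}$ on $E_t^+$. If $x$ is linear, this forces $V_{st}=x_{st}$ on $L_t$.

Let $G_{st}\subseteq E_t\times E_s$ be the convex hull of all pairs $(X,x_{st}X)$, $(Y,M_{st}Y)$ and $(-Y,-m_{st}Y)$, with $X\in L_t$ and $Y\ge0$. The general sandwich condition is:

> **(S)** For all $s<t$: if $(\xi,\eta)\in G_{st}$, $X\in L_t$ and $X\le\xi$, then $x_{st}X\le\eta$.

Under (S), define the one-period hedging costs
$$U_{st}\zeta=\inf\{\eta:(\xi,\eta)\in G_{st},\ \xi\ge\zeta\},\qquad H_{st}\zeta=\inf_{\varepsilon>0}\varepsilon^{-1}U_{st}(\varepsilon\zeta).$$
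For standard data with linear $x$, both equal
$$\inf\{x_{st}X+M_{st}Y-m_{st}Z:\ X\in L_t,\ Y,Z\ge0,\ X+Y-Z\ge\zeta\}.$$

**Theorem B.**

*(a) A consistent system of admissible maps exists if and only if (S) holds. The greatest one is then $\widehat U$.*

*(b) Under (S), compatible linear systems exist, and*
$$\widehat H_{st}\xi=\max\{V_{st}\xi:\ V\text{ compatible}\}.$$
*For given $t$ and $\xi$, one $V$ attains the maximum for all $s<t$. In particular, a linear $x$ has a consistent positive linear extension within the bounds if and only if (S) holds.*

*(c) For standard data, (S) is equivalent to (2), and every admissible map satisfies (2) on all of $E_t$.*

**Proof.** (a) By convexity, an admissible $W$ satisfies $W\xi\le\eta$ for all $(\xi,\eta)\in G_{st}$. Since $W$ is increasing, (S) is necessary.

Assume (S). The set defining $U_{st}\zeta$ contains $M_{st}(\zeta^+)$. If $(\xi,\eta)\in G_{st}$ and $\xi\ge\zeta$, apply (S) with $X=0$ to the midpoint of $(\xi,\eta)$ and $(\zeta^-,M_{st}\zeta^-)$. This gives $\eta\ge-M_{st}(\zeta^-)$, so $U_{st}$ is well defined.

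The map $U_{st}$ is increasing, and it is convex because $G_{st}$ is convex. It satisfies the bounds by definition, and it equals $x_{st}$ on $L_t$ by (S). By the first paragraph it is the greatest admissible map.

The composition $U_{rs}U_{st}$ equals $x_{rt}$ on $L_t$. For $Y\ge0$,
$$U_{rs}U_{st}Y\le U_{rs}M_{st}Y\le M_{rs}M_{st}Y\le M_{rt}Y,$$
$$U_{rs}U_{st}(-Y)\le U_{rs}(-m_{st}Y)\le-m_{rs}m_{st}Y\le-m_{rt}Y.$$
So $U_{rs}U_{st}$ is admissible, and hence $U$ is subconsistent.

Apply Theorem A(a). The system $\widehat U\le U$ satisfies the bounds. For $X\in L_t$, the family $(x_{ut}X)_{u\le t}$, with $x_{tt}X=X$, is a $U$-submartingale. Hence $\widehat U_{st}X=x_{st}X$. Every consistent admissible system lies below $U$, and so below $\widehat U$.

(b) The system $H$ is the infimum of a chain of subconsistent systems, so it is subconsistent. It is also sublinear. A consistent linear system is compatible if and only if it lies below $U$, or equivalently below $H$. Apply Theorem A to $H$.

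(c) We drop the indices. If $Z+X\le Y$, then $X\le\frac12(2Y)+\frac12(-2Z)$. So (S) implies (2), and by convexity every admissible map satisfies (2) on $E_t$.

Conversely, assume (2). Every element of $G$ has the form $(X_1+Y-Z,\eta)$ with $X_1\in L$, $Y,Z\ge0$ and $\eta\ge x(X_1)+MY-mZ$. Let $X\in L$ satisfy $X\le X_1+Y-Z$, and put $D=X-X_1$. By (2) and homogeneity of the bounds, $\varepsilon x(D/\varepsilon)\le MY-mZ$. For $0<\varepsilon<1/2$ write
$$X=(1-2\varepsilon)X_1+\varepsilon(2X_1)+\varepsilon(D/\varepsilon).$$
Convexity gives $x(X)\le(1-2\varepsilon)x(X_1)+\varepsilon x(2X_1)+MY-mZ$. Letting $\varepsilon\downarrow0$ gives $x(X)\le\eta$. ∎

## 4. Equivalent pricing measures

Let $\mathbb T$ have a least element $0$ and a greatest element $T>0$. Let $(\mathcal F_t)$ be any filtration on $(\Omega,\mathcal F_T,P)$, and let $E_t=L^p(\mathcal F_t)$ with $1\le p\le\infty$. We keep the data of Section 3 and add two assumptions:

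* Constants $c$ belong to $L_t$, and $x_{st}(c)=c$.
* $M$ is *local*: $M_{st}(1_AY)=0$ outside $A$, for $A\in\mathcal F_s$.

Let $\mathcal Q$ be the set of probabilities $Q\sim P$ such that $Q=P$ on $\mathcal F_0$, $E_T\subseteq L^1(Q)$, and, for all $s<t$,
$$m_{st}Y\le\mathbb E_Q[Y|\mathcal F_s]\le M_{st}Y\quad(Y\in E_t^+),\qquad \mathbb E_Q[X|\mathcal F_s]\le x_{st}X\quad(X\in L_t).$$
For linear $x$ the last inequality is an equality. Each $Q\in\mathcal Q$ defines a compatible system $V^Q_{st}=\mathbb E_Q[\,\cdot\,|\mathcal F_s]$.

For a partition $\pi=\{s=t_0<\dots<t_n=t\}$, put $H^\pi_{st}=H_{t_0t_1}\cdots H_{t_{n-1}t_n}$. Consider two conditions.

> **(R)** Either $p<\infty$, or $H_{0T}1_{A_n}\to0$ a.s. whenever $A_n$ decreases to a null set.
>
> **(NF)** $\inf_\pi\mathbb E[H^\pi_{0T}1_A]>0$ whenever $P(A)>0$.

Since $H_{0T}\le M_{0T}$ on $E_T^+$, regularity of $M_{0T}$ implies (R). Condition (NF) says that no nonzero digital claim can be hedged for free by iterating one-period hedges.

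**Theorem C.** *Assume (S) and (R). Then $\mathcal Q\neq\emptyset$ if and only if (NF) holds. In that case, for all $s<t$ and $\xi\in E_t$,*
$$\operatorname*{ess\,sup}_{Q\in\mathcal Q}\mathbb E_Q[\xi|\mathcal F_s]=\widehat H_{st}\xi=\operatorname*{ess\,inf}_\pi H^\pi_{st}\xi.\tag{5}$$
*If $m_{0T}1_A\ne0$ whenever $P(A)>0$, then (NF) holds and the supremum is attained.*

For linear $x$, condition (S) is also necessary, by Theorem B. So for linear $x$ and regular $M_{0T}$,
$$\mathcal Q\ne\emptyset\iff\text{(S) and (NF)}.$$
The last sentence of Theorem C, together with Theorem B(c), contains [3, Theorem 4.1].

**Lemma.** *(i) Let $V:E_t\to E_s$ be positive and linear, with $V1=1$ and $V\le M_{st}$ on $E_t^+$. Then $V(1_A\xi)=1_AV\xi$ for $A\in\mathcal F_s$, and $V$ is the identity on $E_s$.*

*(ii) Let $V$ be a consistent system of such maps. If $p=\infty$, assume that $V_{0T}1_{A_n}\to0$ whenever $A_n$ decreases to a null set. Then $\mathbb E[V_{0T}\,\cdot\,]$ is the expectation under a probability $Q_V\ll P$ that equals $P$ on $\mathcal F_0$. Moreover $V_{st}\xi=\mathbb E_{Q_V}[\xi|\mathcal F_s]$ holds $Q_V$-a.s.*

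**Proof.** (i) For $Y\ge0$, the variable $V(1_AY)$ vanishes outside $A$ and $V(1_{A^c}Y)$ vanishes on $A$. This gives the first claim. Hence $V$ fixes simple $\mathcal F_s$-measurable functions. These are dense in $E_s$, and positive operators between Banach lattices are continuous.

(ii) The functional is positive and continuous. It is countably additive on indicators, by assumption if $p=\infty$ and by continuity otherwise. This gives $Q_V$, and $Q_V=P$ on $\mathcal F_0$ by (i). For $A\in\mathcal F_s$ and $\xi\in E_t$, part (i) gives
$$V_{0T}(1_A\xi)=V_{0s}(1_AV_{st}\xi)=V_{0T}(1_AV_{st}\xi).\tag{6}$$
Take expectations. ∎

Under (R), the lemma applies to every compatible system. Also, $H_{st}$ is the identity on $E_s$. Indeed, by Theorem A(c) for two dates, $H_{st}$ is the maximum of the linear maps below it, and (i) applies to each of them.

**Proof of Theorem C.** Every compatible $V$ satisfies $V_{st}\le\widehat H_{st}\le H^\pi_{st}$. So if $Q\in\mathcal Q$, then $\mathbb E[H^\pi_{0T}1_A]\ge Q(A)$, and (NF) is necessary. Now assume (NF).

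*Step 1: each $H_{st}$ is continuous from above.* By sublinearity it suffices to consider $Y_n\downarrow0$ in $E_t$.

If $p<\infty$, choose a subsequence with $Y=\sum_k2^kY_{n_k}\in L^p$. Then $H_{st}Y_{n_k}\le2^{-k}H_{st}Y\to0$.

If $p=\infty$, then $H_{0T}Y_n\le\varepsilon+\|Y_1\|_\infty H_{0T}1_{\{Y_n>\varepsilon\}}$, so $H_{0T}Y_n\downarrow0$ by (R). Put $\eta=\inf_nH_{st}Y_n\ge0$. Then
$$H_{0s}\eta\le H_{0s}H_{st}H_{tT}Y_n\le H_{0T}Y_n\downarrow0 .$$
For $A=\{\eta>\varepsilon\}$ this gives $H_{0s}H_{sT}1_A=H_{0s}1_A=0$. By (NF), $P(A)=0$. Hence $\eta=0$.

*Step 2: the second equality in (5).* Put $\xi_u=\operatorname{ess\,inf}_\pi H^\pi_{ut}\xi$ for $u<t$, and $\xi_t=\xi$. Then $\xi_u\ge\widehat H_{ut}\xi$. Refining $\pi$ decreases $H^\pi$, so for $v<t$ there are partitions $\pi_n$ with $H^{\pi_n}_{vt}\xi\downarrow\xi_v$. For $u<v$, Step 1 gives
$$\xi_u\le H_{uv}H^{\pi_n}_{vt}\xi\downarrow H_{uv}\xi_v .$$
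Also $\xi_u\le H_{ut}\xi$. Thus $(\xi_u)$ is an $H$-submartingale, and $\xi_u\le\widehat H_{ut}\xi$. By dominated convergence, (NF) now says that $\mathbb E[\widehat H_{0T}1_A]>0$ whenever $P(A)>0$.

*Step 3: existence.* We use the Halmos–Savage exhaustion argument. Let $\mathcal A$ be the set of probabilities $Q\ll P$ with $Q=P$ on $\mathcal F_0$, $E_T\subseteq L^1(Q)$, and $\mathbb E_Q\le\mathbb E[\widehat H_{0T}\,\cdot\,]$ on $E_T$.

The set $\mathcal A$ contains $Q_V$ for every compatible $V$, and it is stable under countable convex combinations. So some $Q\in\mathcal A$ maximises $P(dQ/dP>0)$. Suppose $A=\{dQ/dP=0\}$ has positive probability. By Step 2 and Theorem B(b), some $Q_V$ charges $A$, and $(Q+Q_V)/2$ contradicts maximality. Hence $Q\sim P$.

Every $Q\in\mathcal A$ equivalent to $P$ belongs to $\mathcal Q$. To see this, take $\xi\in E_t$ and $A\in\mathcal F_s$, and put $\zeta=1_A(\xi-\widehat H_{st}\xi)$. By (6), $V_{0T}\zeta\le0$ for every compatible $V$. So $\widehat H_{0T}\zeta\le0$, and $\mathbb E_Q\zeta\le0$. As $A$ is arbitrary,
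$$\mathbb E_Q[\xi|\mathcal F_s]\le\widehat H_{st}\xi\le U_{st}\xi ,$$
which gives $Q\in\mathcal Q$.

*Step 4: the first equality in (5).* Only "$\ge$" remains. Fix $Q\in\mathcal Q$ and a compatible $V$ with $V_{st}\xi=\widehat H_{st}\xi$. Splice $V^Q$ before $s$ with $V$ after $s$. The result is compatible. Its measure $Q'\in\mathcal A$ equals $Q$ on $\mathcal F_s$ and satisfies $\mathbb E_{Q'}[\xi|\mathcal F_s]=\widehat H_{st}\xi$. By Step 3, $Q_\varepsilon=(1-\varepsilon)Q'+\varepsilon Q$ belongs to $\mathcal Q$, and
$$\mathbb E_{Q_\varepsilon}[\xi|\mathcal F_s]=(1-\varepsilon)\widehat H_{st}\xi+\varepsilon\,\mathbb E_Q[\xi|\mathcal F_s].$$
Let $\varepsilon\downarrow0$.

Finally, suppose that $m_{0T}1_A\neq0$ for every non-null $A$. Every compatible $V$ has $Q_V(A)\ge\mathbb E[m_{0T}1_A]>0$, so $Q_V\in\mathcal Q$. Theorem B(b) now gives $\mathcal Q\ne\emptyset$, hence (NF), and attainment. ∎

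Right-continuity of prices, a hypothesis in [3], becomes a conclusion. Compare the càdlàg results of [8, 4].

**Corollary.** *Suppose the data are standard and satisfy (2), that $m_{0T}1_A\ne0$ for non-null $A$, and that $M_{0T}$ is regular if $p=\infty$. For each $\xi\in E_T$ there is $Q_\xi\sim P$, with conditional expectations between $m$ and $M$, such that*
$$\widehat U_{sT}\zeta\ge\widehat U_{sT}\xi+\mathbb E_{Q_\xi}[\zeta-\xi|\mathcal F_s]\qquad(s\in\mathbb T,\ \zeta\in E_T).$$
*If $\mathbb T=[0,T]$ and the usual conditions hold, then $s\mapsto\widehat U_{sT}\xi$ has a càdlàg modification.*

**Proof.** Put $\xi_u=\widehat U_{uT}\xi$ and take $V$ from (4). Then
$$V_{uv}\zeta\le\widehat U_{uv}\zeta+V_{uv}\xi_v-\xi_u .$$
Insert $\zeta=\pm nY$ with $Y\ge0$, and $\zeta=\pm n$. Dividing by $n\to\infty$ gives $m\le V\le M$ and $V1=1$. The lemma yields $Q_\xi=Q_V\sim P$, and (4) is the stated inequality.

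By (4) with $\eta=-\xi_v$, the process $(\xi_u)$ is a $Q_\xi$-submartingale. It is a $Q$-supermartingale for any $Q\in\mathcal Q$, since $V^Q\le\widehat U$. Let $s_n\downarrow s$. By backward convergence, $\xi_{s_n}$ converges a.s., and in $L^1$ of both measures, to an $\mathcal F_s$-measurable limit. This limit is at most $\xi_s$ by the supermartingale property and at least $\xi_s$ by the submartingale property. So $s\mapsto\mathbb E_Q\xi_s$ is right-continuous, and Doob's regularisation theorem applies. ∎

In particular $\widehat U_{sT}$ is a maximum of conditional affine maps. It is therefore local and $\mathcal F_s$-translation invariant, and it has the Fatou property for dominated sequences. By consistency, $\widehat U_{st}$ is its restriction to $E_t$.

## 5. No-good-deal pricing

There are two obstacles to the application in [3, Section 6], where $\mathcal F_0$ is trivial.

First, Sharpe ratio bounds violate assumption 5. If $0<P(A)\le\delta^2/(1+\delta^2)$, the density of $P(\cdot|A^c)$ has variance at most $\delta^2$. So the lower good-deal price of $1_A$ is zero. Such an $A$ exists unless $L^\infty$ is finite-dimensional.

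Second, [3] asks the density process $\Phi$ to satisfy $\mathbb E[(\Phi_t/\Phi_s-1)^2|\mathcal F_s]\le\delta_{st}^2$, with the example $\delta_{st}=\delta^{t-s}-1$. On a uniform partition this gives
$$\mathbb E\Phi_T^2\le\big(1+(\delta^{T/n}-1)^2\big)^n\longrightarrow1 .$$
So only $P$ satisfies those bounds. The quantity that should be multiplicative is $1+\delta_{st}^2$, rather than $1+\delta_{st}$.

Let $\mathbb T=[0,T]$ and $p=\infty$, and assume the usual conditions. Let $x$ be linear and time-consistent, with $1\in L_t$ and $x_{st}1=1$. Let $K$ be a bounded, continuous, adapted, nondecreasing process with $K_0=0$, for example $K_t=\kappa^2t$. Put
$$m_{st}=0,\qquad M_{st}Y=\mathbb E[e^{K_t-K_s}Y^2|\mathcal F_s]^{1/2}.$$
These majorants are sublinear, local and regular, and $M_{rs}M_{st}=M_{rt}$. (Their deterministic version appears in [3, Lemma 6.2].) Condition (2) becomes

> **(GD)** $x_{st}X\le\mathbb E[e^{K_t-K_s}(X^+)^2|\mathcal F_s]^{1/2}$ for all $s<t$ and $X\in L_t$.

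We use the following terms, where $\mathcal E$ is the stochastic exponential.

* A *$K$-kernel* is a square-integrable martingale $N$ with $N_0=0$, $\Delta N\ge-1$ and $d\langle N\rangle\le dK$.
* A *pricing measure* is a probability $Q\sim P$, equal to $P$ on $\mathcal F_0$, with $x_{st}=\mathbb E_Q[\,\cdot\,|\mathcal F_s]$ on $L_t$ for all $s<t$.
* A *$K$-pricing measure* is a pricing measure with density $\mathcal E(N)_T$ for a $K$-kernel $N$.

**Theorem D.**

*(a) (GD) holds if and only if there is a $K$-kernel $N$ with*
$$x_{st}X=\mathbb E\big[\mathcal E(1_{(s,T]}\cdot N)_t\,X\,\big|\,\mathcal F_s\big]\qquad(s<t,\ X\in L_t).\tag{7}$$

*(b) A $K$-pricing measure exists if and only if (GD) and (NF) hold. If all martingales are continuous, (GD) alone is necessary and sufficient.*

*(c) If (GD) holds and some pricing measure has a square-integrable density, then a $cK$-pricing measure exists for every $c>1$.*

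For $K_t=\kappa^2t$, the kernel bound is the instantaneous Sharpe ratio restriction imposed in diffusion and jump-diffusion models in [7, 5]. Here it is derived from bounds on buy-and-hold trades, with no model for the assets and no restriction on their number. An analogue for growth rates is studied in [2]. The restarted exponentials in (7) go back to [6].

**Proof.** (a) Let $N$ be a $K$-kernel and put $\Phi=\mathcal E(1_{(s,T]}\cdot N)\ge0$. Itô's formula gives
$$d(e^{-K}\Phi^2)=e^{-K}\big(d\langle\Phi\rangle-\Phi_-^2\,dK\big)+d(\text{local martingale}).\tag{8}$$
Since $d\langle\Phi\rangle\le\Phi_-^2dK$, the nonnegative process $e^{-K}\Phi^2$ is a supermartingale. So $\Phi$ is a square-integrable martingale, and $\mathbb E[e^{-(K_t-K_s)}\Phi_t^2|\mathcal F_s]\le1$. By Cauchy–Schwarz, $\mathbb E[\Phi_tY|\mathcal F_s]\le M_{st}Y$ for $Y\ge0$. Thus (7) implies (GD).

Conversely, assume (GD), and take a compatible $V$ from Theorem B.

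*Densities.* The functional $\mathbb E[V_{st}\,\cdot\,]$ is bounded in the $L^2$ norm. By part (i) of the lemma, $V_{st}=\mathbb E[z_{st}\,\cdot\,|\mathcal F_s]$ for some $z_{st}\in L^2_+(\mathcal F_t)$ with $\mathbb E[z_{st}|\mathcal F_s]=1$. Consistency gives $z_{rs}z_{st}=z_{rt}$. Test $V_{st}\le M_{st}$ on $e^{-(K_t-K_s)}z_{st}1_{\{z_{st}\le n\}}$ and let $n\to\infty$. This gives
$$\mathbb E[e^{-(K_t-K_s)}z_{st}^2|\mathcal F_s]\le1 .$$
Let $\Phi^s$ be the càdlàg square-integrable martingale that equals $1$ on $[0,s]$ and $z_{st}$ at each $t>s$. Then $e^{-K}(\Phi^s)^2$ is a supermartingale. By (8) and uniqueness of the Doob–Meyer decomposition, $d\langle\Phi^s\rangle\le(\Phi^s_-)^2dK$.

*Local kernels.* Define the predictable set $\Gamma_s=\{(\omega,u):u>s,\ \Phi^s_{u-}>0\}$, and put $N^{(s)}=(1_{\Gamma_s}/\Phi^s_-)\cdot\Phi^s$. This is a $K$-kernel. Since $\langle\Phi^s\rangle$ is carried by $\Gamma_s$, we have $d\Phi^s=\Phi^s_-\,dN^{(s)}$. For $r<s$ we have $\Phi^r=\Phi^r_s\Phi^s$ on $[s,T]$, and so
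$$1_{\Gamma_r\cap\Gamma_s}\cdot N^{(r)}=1_{\Gamma_r\cap\Gamma_s}\cdot N^{(s)}.\tag{9}$$

*Patching.* Enumerate the rationals in $[0,T)$ as $(q_k)$, and put
$$B_k=\Gamma_{q_k}\setminus\bigcup_{j<k}\Gamma_{q_j},\qquad N=\sum_k1_{B_k}\cdot N^{(q_k)}.$$
The $B_k$ are disjoint. So the summands are orthogonal, the partial sums are $K$-kernels, and the series converges in $\mathcal H^2$ to a $K$-kernel. By (9), $1_{\Gamma_q}\cdot N=N^{(q)}$ for rational $q$. Therefore $\Phi^q=\mathcal E(1_{(q,T]}\cdot N)$.

For arbitrary $s<t$ and rational $q\in(s,t)$,
$$z_{st}=\Phi^s_q\,z_{qt},\qquad\mathcal E(1_{(s,T]}\cdot N)_t=\mathcal E(1_{(s,T]}\cdot N)_q\,z_{qt}.$$
Both factors in front of $z_{qt}$ tend to $1$ a.s. as $q\downarrow s$. So the left sides agree, which proves (7).

(b) By the first paragraph of (a), every $K$-pricing measure belongs to $\mathcal Q$. Conversely, for $Q\in\mathcal Q$, the construction above applied to $V^Q$ gives $dQ/dP=\mathcal E(N)_T$. The first claim now follows from Theorem C. If all martingales are continuous, then $\mathcal E(N)=\exp(N-\langle N\rangle/2)>0$, and (7) is Bayes' formula for an equivalent measure.

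(c) Let $N$ be as in (a). Write the density process of the given pricing measure $Q'$ as $\mathcal E(N')$. Here $N'$ is a locally square-integrable martingale with $\Delta N'>-1$.

Fix $X\in L_t$. Let $J$ be the càdlàg version of $u\mapsto x_{ut}X=\mathbb E_{Q'}[X|\mathcal F_u]$ on $[0,t]$. It is a bounded semimartingale. Whenever $d\Phi=\Phi_-d\tilde N$, the product rule gives
$$d(\Phi J)=J_-\,d\Phi+\Phi_-\,d(J+[J,\tilde N]).\tag{10}$$
Hence $J+[J,N']$ is a local martingale.

The semimartingale $J+[J,N]$ is special, because its jumps are bounded by an integrable variable. By (7), $\Phi^qJ$ is a martingale on $[q,t]$. By (10), the predictable finite variation part of $J+[J,N]$ does not charge $\Gamma_q$. Each path of $N$ has only finitely many jumps equal to $-1$, so the sets $\Gamma_q$ with $q$ rational cover $(0,T]$. Thus $J+[J,N]$ is a local martingale too.

Write $dK=k\,d(K+\langle N'\rangle)$ with $k$ predictable and $0\le k\le1$. For $0<\varepsilon<1$ put
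$$h=\varepsilon\sqrt k,\qquad\tilde N=(1-h)\cdot N+h\cdot N'.$$
Since $h^2d\langle N'\rangle\le\varepsilon^2dK$, we have $d\langle\tilde N\rangle\le(1+\varepsilon)^2dK$. On $\{h>0\}$ we have $\Delta\tilde N>-1$. The set $\{h=0\}$ is not charged by $K$, so $\tilde N$ has no jumps there. Thus $\mathcal E(\tilde N)$ is a strictly positive square-integrable martingale.

Finally,
$$d(J+[J,\tilde N])=(1-h)\,d(J+[J,N])+h\,d(J+[J,N']).$$
By (10), $\mathcal E(\tilde N)J$ is a local martingale. It is dominated by $\|X\|_\infty\sup_u\mathcal E(\tilde N)_u\in L^2$, so it is a martingale. Since $\tilde N$ does not depend on $X$ or $t$, the density $\mathcal E(\tilde N)_T$ defines a $(1+\varepsilon)^2K$-pricing measure. ∎

**Meaning of (GD).** Let $K$ be deterministic and put $\delta_{st}^2=e^{K_t-K_s}-1$. Then (GD) is equivalent to the Sharpe ratio bound with free disposal:
$$\mathbb E[Y|\mathcal F_s]-x_{st}X\le\delta_{st}\operatorname{Var}(Y|\mathcal F_s)^{1/2}\qquad(X\in L_t,\ Y\in L^\infty(\mathcal F_t),\ Y\le X).$$
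Indeed, (GD) gives $x_{st}X\ge\mathbb E[z_{st}Y|\mathcal F_s]$ with $\operatorname{Var}(z_{st}|\mathcal F_s)\le\delta_{st}^2$, and Cauchy–Schwarz yields the bound. This is the Hansen–Jagannathan argument. Conversely, apply the bound to $-X$ and $Y=-X^+$:
$$x_{st}X\le\mathbb E[X^+|\mathcal F_s]+\delta_{st}\operatorname{Var}(X^+|\mathcal F_s)^{1/2}\le(1+\delta_{st}^2)^{1/2}\,\mathbb E[(X^+)^2|\mathcal F_s]^{1/2}.$$

## 6. Sharpness

In Examples 1–3, $p=\infty$ and $\mathcal F_0$ is trivial.

**Example 1: (1) cannot be dropped.** Let $\mathbb T=\{0,1,2\}$, with the filtration generated by independent fair signs $e_1,e_2$. Let $L_t$ be spanned by $1$ and the $e_i$ with $i\le t$. Let $x$ be given by the density $z=(1+e_1/2)(1+e_2/2)$. Take $m=0$ and $M_{st}Y=(c_{st}\mathbb E[Y^2|\mathcal F_s])^{1/2}$, with $c_{01}=c_{12}=5/4$ and $c_{02}=3/2$.

Condition (2) holds on each single step. It also holds on $(0,2)$, because the density $1+e_1/2+e_2/2\ge0$ reproduces $x_{02}$ and has second moment $3/2$. By the lemma, the only consistent linear extension within the one-step bounds is given by $z$. It violates $M_{02}$ at $Y=z$, since $\mathbb Ez^2=25/16>3/2$.

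**Example 2: (R) cannot be dropped from Theorem C.** Take one period and $\Omega=[0,1]$ with Lebesgue measure. Put
$$x(a+b\omega)=a+\tfrac34b,\qquad mY=\tfrac12\mathbb EY,\qquad MY=\|Y\|_\infty .$$
If $Z+a+b\omega\le Y$, then $mZ+x(a+b\omega)\le\frac12\mathbb EY+\frac12(a+b)\le\|Y\|_\infty$. So (2) holds. Condition (NF) holds because $H1_A\ge P(A)/2$. But every probability with density at least $1/2$ has mean strictly below $3/4$. So $\mathcal Q=\emptyset$, although Theorem B gives a linear extension.

**Example 3: (NF) is not automatic.** Take one period and the uniform measure on $\{-1,0,1\}$. Put $x(a+b\omega)=a+b/2$, $m=0$ and $M=\frac32\mathbb E$. The price $x$ is strictly monotone, since it is represented by $(\frac18,\frac14,\frac58)$. The only representing measure within the bounds is $(0,\frac12,\frac12)$, which is not equivalent to $P$.

**Example 4: without regularity, partitions cannot replace (3).** Let $\mathbb T=\{-1\}\cup[0,1]$, $E_{-1}=\mathbb R$, and $E_t=\ell^\infty$ for $t\ge0$. Let $\Lambda$ be a Banach limit, and put $g_n(h)=h1_{\{h>1/n\}}$, which is superadditive. Define
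$$(U_{st}\xi)(n)=e^{g_n(t-s)}\xi(n)^+\quad(0\le s<t),\qquad U_{-1,t}=\Lambda U_{0t}.$$
This system is sublinear and subconsistent. Every partition gives $U^\pi_{-1,1}1=e$. On the other hand, $\widehat U_{01}1\le\inf_\pi U^\pi_{01}1=1$, so $\widehat U_{-1,1}1\le1$. Thus the limit over partitions, familiar from Nisio's construction of nonlinear semigroups, need not be consistent.
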